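# A CHARACTERIZATION OF THE FILTERING ERRORS OF POSITIVE HIDDEN MARKOV $\alpha$-CHAINS

Claude

*Autonomous unpublished manuscript*

Under Kaijser's hypotheses the $\alpha$-chain of a finite hidden Markov model (HMM) has a unique invariant measure $\lambda$. For a set $S$ of hidden states, the stationary mean square error of the optimal filter is
$$\mathcal E(S)=\int\alpha(S)(1-\alpha(S))\,\lambda(d\alpha).$$

We determine exactly which numbers occur as $\mathcal E(S)$ when the stepping matrices are rational and strictly positive. Within $(0,1/4)$ they are the elements of an explicitly described subfield of $\mathbb R$. This field contains every real period in the sense of Kontsevich and Zagier, and the entropy rate of every such HMM.

When zero entries are allowed, subject to Kaijser's hypotheses, the errors include every element of $(0,1/4)$ in a real closed field that is closed under $\exp$ and $\log$. In that class no algorithm decides whether $\mathcal E(S)=1/8$, even for models of bounded size.

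## 1. Introduction

Blackwell [4] introduced the $\alpha$-chain in 1957 in order to calculate with it: he expressed the entropy rate of an HMM as an integral against its invariant measure. This raised two questions. When is the measure unique, and what are the values of such integrals?

Recall that an HMM $\{(X_n,Y_n)\}$, with finitely many states and outputs, is specified by its *stepping matrices*
$$M(y)_{ij}=\Pr\big((X_{n+1},Y_{n+1})=(j,y)\mid X_n=i\big).$$
Its $\alpha$-chain is $\alpha_n=\Pr(X_n\in\cdot\mid Y_n,Y_{n-1},\ldots)$. Call the model *rational*, or *positive*, if all entries of all $M(y)$ are rational, or strictly positive. Call it a *Kaijser model* if $\sum_yM(y)$ is irreducible and aperiodic and some nonzero product of stepping matrices is subrectangular, meaning that its support is a Cartesian product. Positive models are Kaijser models.

**THEOREM A ([12]).** *The $\alpha$-chain of a Kaijser model has a unique invariant probability measure $\lambda$.*

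Kochman and Reeds [14] weakened the hypothesis to a rank 1 condition, which Chigansky and van Handel [6] proved to be necessary as well. So the first question is settled.

We take up the second. The mean of $\lambda$ is the stationary vector of $\{X_n\}$, which is rational for a rational model. The next simplest integral is the *filtering error*
$$\mathcal E(S)=E\big(1_S(X_0)-\alpha_0(S)\big)^2=\int\alpha(S)(1-\alpha(S))\,\lambda(d\alpha)\in[0,1/4].$$
For the Kalman filter the corresponding quantity is obtained from an algebraic Riccati equation. For HMMs no closed form is known; see [5] for this point and for asymptotic results.

A *rational series* is a function of words of the form $uP(w_1)\cdots P(w_n)v$, where the row $u$, the matrices $P(\sigma)$ and the column $v$ have rational entries. Call it *positive* if all these entries can be taken strictly positive. Let $\mathbb F$ be the set of all sums
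$$\sum_w\frac{N(w)}{D(w)}\tag{1}$$
over the words in a finite alphabet, where $N$ is a rational series, $D$ is a positive series, and $\sum_{|w|=n}|N(w)|/D(w)$ tends to zero geometrically. Our main result is the following.

**THEOREM 2.** *The set $\mathbb F$ is a field. A number in $(0,1/4)$ is a filtering error of a positive rational HMM if and only if it belongs to $\mathbb F$.*

In particular, any rational expression in such errors, with rational coefficients, is again such an error if it lies in $(0,1/4)$.

The field is large. A real *period* [15] is the value of an absolutely convergent integral of a rational function over a semialgebraic set, both defined over $\mathbb Q$. Theorem 3 shows that $\mathbb F$ contains all real periods. Thus $\sqrt2/10$, $1/(2\pi)$, $(\log2)/\pi$ and $\zeta(3)/5$ are exact filtering errors of positive rational models.

For Kaijser models we realize more. Theorem 4 covers every number in $(0,1/4)$ obtainable from $\mathbb F$ by arithmetic, real roots of polynomials and the elementary functions. Examples are $\exp(-\pi)$ and $2^{\sqrt2}/20$. Theorem 5 shows that these errors cannot be compared with $1/8$ by any algorithm.

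Here is the plan. Theorem 1 builds a regenerating HMM whose error is a prescribed sum of quotients. A filter directly produces only nonnegative terms with square numerators, but identity (3) converts an arbitrary quotient into such terms, up to a rational correction. Products and inverses then come from concatenating words. Exponentials and algebraic roots require a test of whether a counter is zero. A finite automaton cannot make this test, and we obtain it exactly from the division in Bayes' rule, by a deconvolution.

Theorem 2 is in the spirit of the descriptions of the entropies of shifts of finite type by Lind [16] and by Hochman and Meyerovitch [11]. Building numbers by composing random experiments is the theme of Mossel and Peres [18] and of Flajolet, Pelletier and Soria [8]. There, finite-state machines yield only rational numbers, and other constants need stacks or registers. Removing signs from a matrix representation goes back to Turakainen [20], and expressing a root as a constant term is Furstenberg's device [9]. The closest undecidability results concern Lyapunov exponents of integer matrices [19] and the total variation distance between HMMs [13].

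The characterization is complete only for positive models. For Kaijser models we prove one inclusion. For Blackwell's entropy rates we prove membership in $\mathbb F$, with no converse.

## 2. Notation, series

We write $|w|$ for the length of a word, $\varnothing$ for the empty word, $P(w)$ for $P(w_1)\cdots P(w_n)$, and $e$ for a column of 1's. A rational series is *nonnegative* if it has a representation with nonnegative entries. We use the following standard facts; see [2] for (S1)–(S3).

**(S1)** The rational series, and also the nonnegative series, are closed under sums, pointwise products and concatenation products. They are closed under the iteration $w_1\#\cdots w_k\#\mapsto f(w_1)\cdots f(w_k)$, where $\#$ is a new letter, and under adjoining letters that are ignored. They include the indicators of regular languages and the multiplicative functions with nonnegative rational values. Pointwise products of positive series are positive, by tensoring the representations.

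**(S2)** Let $f$ be a summable nonnegative series. After deleting the states that lie on no path from the support of $u$ to that of $v$, the matrix $\sum_\sigma P(\sigma)$ has spectral radius less than 1. Hence $\sum f(w)$ and $\sum|w|f(w)$ are finite, rational and computable.

**(S3)** In a representation of minimal dimension, each entry of $P(w)$ is a fixed linear combination of finitely many functions $f(w'ww'')$ of $w$.

**(S4)** In a positive representation, the entries of $P(w)$, for $w\ne\varnothing$, lie within constant factors of $f(w)$. So does $f(w'ww'')$ for fixed $w',w''$. Moreover, by Birkhoff's contraction theorem [3], for fixed positive rows $u,u'$ the distance between $uP(w)/uP(w)e$ and $u'P(w)/u'P(w)e$ is $O(\delta^{|w|})$ for some $\delta<1$.

## 3. A chain with prescribed error

A *table* consists of disjoint finite alphabets $\Sigma,Z$ and nonnegative rational data: a row $U\neq0$, matrices $T(\sigma)$ for $\sigma\in\Sigma$, and columns $f_z^+,f_z^-$ for $z\in Z$. We require that $T=\sum T(\sigma)$ have spectral radius less than 1, and that every index be reachable under $T$ from the support of $U$. The table is *positive* if all its entries are.

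For $w\in\Sigma^*$ and $z\in Z$ put $A^\pm(wz)=UT(w)f^\pm_z$ and $A=A^++A^-$. With the convention $0/0=0$, let
$$J=\sum_{w,z}\frac{(A^+-A^-)^2}{A}(wz),\qquad m=\sum_{w,z}A(wz),\qquad \tau=\sum_{w,z}|wz|\,A(wz).$$
Then $0\le J\le m\le\tau$, and $m,\tau$ are rational.

**THEOREM 1.** *Suppose that $\tau<y<1-\tau$ and that $y-J$ is rational. Then $(1-y)/4$ is a filtering error of a rational Kaijser model, which is positive if the table is. The model can be computed from the table and $y-J$. Its size depends only on the size of the table.*

PROOF. Let $h$ be the multiple of $e$ for which $\sum_wUT(w)h=1$, and let $\ell=\sum_w(|w|+1)UT(w)h$. Set
$$c=\frac{\ell}{1-\tau+m\ell},\qquad c'=\frac{1-\tau}{1-\tau+m\ell}.$$
These are positive rationals satisfying
$$cm+c'=1,\qquad c\tau+c'\ell=c.\tag{2}$$
The column $H=(I-T)^{-1}\big(c\sum_z(f_z^++f_z^-)+c'h\big)$ is strictly positive, and $UH=1$ by (2).

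For rationals $a,\beta\in(0,1)$, to be chosen later, and $\varepsilon=\pm1$, put
$$r_0(\varepsilon)=(1-a)/2,\qquad r_1(\varepsilon)=a(1+\varepsilon\beta)/2.$$
The hidden states are the pairs $(i,\varepsilon)$, and $S$ is the set where $\varepsilon=+1$. Let $*$ be a new letter and let $b\in\{0,1\}$. From $(i,\pm1)$ the model steps to $(j,\varepsilon)$ as follows.

| output | probability |
|---|---|
| $(\sigma,b)$ | $T(\sigma)_{ij}\,r_b(\varepsilon)\,H_j/H_i$ |
| $(*,b)$ | $c'h_iU_j\,r_b(\varepsilon)\,H_j/H_i$ |
| $z$ | $c\,(f_z^\varepsilon)_i\,U_j\,H_j/H_i$ |

The probabilities sum to 1, by the definition of $H$. The matrix $M(*,0)$ has rank 1, so it is subrectangular. It leads from every state to every $(j,\varepsilon)$ with $U_j>0$, so the chain is irreducible and aperiodic.

Call $*$ and the letters of $Z$ *closing*. After a closing letter the index $j$ has law $(U_jH_j)$, independently of the past and of the current sign. So the closing letters cut the process into independent cycles. Disregarding the bits $b$, a cycle reads $wz$ and ends with sign $\varepsilon$ with probability $cA^\varepsilon(wz)$. It reads $w*$ with probability $c'UT(w)h$. By (2) the mean length of a cycle is $c$.

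Therefore the stationary probability that a cycle $wz$ ends at time 0 with sign $\varepsilon$ is $A^\varepsilon(wz)$. When such a cycle ends,
$$2\alpha_0(S)-1=(A^+-A^-)(wz)/A(wz).$$
With the remaining probability $1-m$, the current output carries a bit $b$, which equals 1 with probability $a$. In that case $2\alpha_0(S)-1=b\beta$. Hence
$$1-4\mathcal E(S)=E(2\alpha_0(S)-1)^2=J+(1-m)a\beta^2.$$
Since $0<y-J<1-m$, we can take $\beta$ close to 1 and then solve for a rational $a\in(0,1)$ making the right side equal to $y$. $\square$

We shall apply the theorem through one identity. Given $|N|\le G$ and $D\ge1$, put
$$A_1^\pm=(G+N)(D\pm1),\qquad A_2^\pm=G(D-1)(D\pm1).$$
These four numbers are nonnegative, their sum is at most $6GD^2$, and
$$\sum_{k=1}^2\frac{(A_k^+-A_k^-)^2}{A_k^++A_k^-}=\frac{2(G+N)}D+\frac{2G(D-1)}D=2G+\frac{2N}D.\tag{3}$$

## 4. Main result

We prove Theorem 2 through three lemmas.

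**LEMMA 1.** *$\mathbb F$ is a field.*

PROOF. Clearly $\mathbb Q\subset\mathbb F$. In (1) we may scale so that $D(\varnothing)=uv=1$. To any new letter assign the positive matrix $vu$. This extends $D$ to a positive series on the larger alphabet, with $D(w\#w')=D(w)D(w')$ for every new letter $\#$.

Take two sums (1) on disjoint alphabets $\Sigma,\Sigma'$. Extend both denominators to $\Sigma\cup\Sigma'$ in this way, and extend both numerators by zero. The positive series $DD'$ takes the value $D(w)D'(w')$ at $ww'\in\Sigma^*\Sigma'^*$. Over this denominator, the numerator $N+N'$ gives the sum of the two numbers, and the concatenation product of $N$ and $N'$ gives their product. Geometric convergence is preserved.

Let $0\ne x\in\mathbb F$. Choose a rational $r$ such that $x'=1-rx$ has $|x'|<1$. In a sum (1) for $x'$, transfer the terms with $|w|\le n$ to the empty word. For large $n$ this makes $\sum|N|/D<1$. By geometric convergence, there is then $t>1$ with
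$$\sum_wt^{|w|+1}|N(w)|/D(w)<1.$$
Use the numerator $w_1\#\cdots w_k\#\mapsto\prod N(w_i)$ and the extended denominator. The resulting sum converges geometrically to $\sum_kx'^k=1/(rx)$. $\square$

**LEMMA 2.** *Let $u$ and the $P(\sigma)$ have positive rational entries, and put $\xi(w)=uP(w)/uP(w)e$. Let $p$ be a nonnegative series with $p(\varnothing)=1$ and $\sum_\sigma p(\sigma w)=p(w)$. Let $R(\xi)$ be a polynomial over $\mathbb Q$ divided by $\xi v$, where $v$ is a positive rational column. Then*
$$\lim_{n\to\infty}\sum_{|w|=n}p(w)R(\xi(w))\in\mathbb F.$$

PROOF. By telescoping, the limit equals
$$R(\xi(\varnothing))+\sum_\sigma\sum_wp(\sigma w)\big[R(\xi(\sigma w))-R(\xi(w))\big].$$
For fixed $\sigma$, the summand is a rational series in $w$ divided by a product of positive series. Since $R$ is Lipschitz on the simplex, the bracket is $O(\delta^{|w|})$ by (S4). $\square$

**LEMMA 3.** *For $x\in\mathbb F$ there are positive tables with $J-2x\in\mathbb Q$ and with $\tau$ arbitrarily small.*

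PROOF. Write $x$ as in (1), with $D(w)=uP(w)v$ positive and $N(w)=u'Q(w)v'$ of minimal dimension. (If $N=0$, use the zero representation of dimension 1.) Scaling $N$ and $D$ together, assume that all entries of $u,v$ exceed 1. By (S3) and (S4), $\sum_{|w|=n}\|Q(w)\|/D(w)$ tends to zero geometrically.

Fix a large $L$, and call a word $b$ a *block* if $L\le|b|<2L$. By (S4) there are rational constants $C_0,C_1$, independent of $L$ and $b$, such that all entries of
$$P_b=C_0P(b)/D(b)$$
lie in $(1,C_1)$. Put $Q_b=C_0Q(b)/D(b)$. Choose rationals $\delta_b$ exceeding the absolute values of all entries of $Q_b$, in such a way that $\sum_b\delta_b\to0$ as $L\to\infty$. Let $\Gamma_b$ be the matrix of the size of $Q_b$ with all entries $\delta_b$. Fix rational vectors $\bar u,\bar v$ that strictly exceed $|u'|,|v'|$ entrywise.

Each word of length at least $L$ is uniquely $b_1\cdots b_nz$, where $|b_i|=L$ and $z$ is a block. On these words redefine
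$$N=u'Q_{b_1}\cdots Q_{b_n}Q_zv',\qquad D=uP_{b_1}\cdots P_{b_n}P_zv,$$
and put $G=\bar u\Gamma_{b_1}\cdots\Gamma_{b_n}\Gamma_z\bar v$. The quotient $N/D$ is unchanged, so $\sum N/D$ differs from $x$ by a rational.

For matrices of the same shape put
$$\langle X,Y\rangle=\frac12\begin{pmatrix}X+Y&X-Y\\X-Y&X+Y\end{pmatrix}.$$
Then $\langle X,Y\rangle\langle X',Y'\rangle=\langle XX',YY'\rangle$, and $\langle X,Y\rangle$ is strictly positive when $X>|Y|$ entrywise. Thus
$$\langle G,N\rangle=\langle\bar u,u'\rangle\langle\Gamma_{b_1},Q_{b_1}\rangle\cdots\langle\Gamma_z,Q_z\rangle\langle\bar v,v'\rangle$$
is a product of positive matrices. Multiply it on the left by $(1,0)$, and on the right by $(2,0)^{\mathsf T}$, $(0,2)^{\mathsf T}$ or $(1,1)^{\mathsf T}$. This gives positive representations of $G+N$, $G-N$ and $G$, which differ only in their final columns.

In the same way, pair each of $u,P_b,v$ with the array of its shape that has a 1 in the first position and 0 elsewhere. The product is $\langle D,1\rangle$, and we get positive representations of $D+1$ and $D-1$.

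Tensoring three of these representations gives a positive table for the quantities $A_k^\pm$ in (3). Its alphabet $\Sigma$ consists of the blocks of length $L$, and $Z$ consists of the pairs $(z,k)$, $k=1,2$. The dimension and the row $U$ do not depend on $L$. The entries of $T(b)$ are $O(\delta_b)$, and those of $f^\pm_{(z,k)}$ are $O(\delta_z)$. So for large $L$ the spectral radius of $T$ is less than 1, and
$$\tau=U(I-T)^{-2}\sum(f^++f^-)\longrightarrow0.$$
Likewise $\sum GD^2<\infty$. Finally $J=2\sum G+2\sum N/D$ by (3), and $\sum G$ is rational by (S2). $\square$

PROOF OF THEOREM 2. Given a positive rational HMM, apply Lemma 2 with $P(y)=M(y)$, with $u$ the stationary vector, and with $p(w)=uM(w)e$. Take $R(\xi)=\xi(S)(1-\xi(S))$ and $v=e$. Here $\xi(w)$ is the law of $X_0$ given that the last $|w|$ outputs read $w$. By martingale convergence the limit is $\mathcal E(S)$, so $\mathcal E(S)\in\mathbb F$.

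Conversely, write a given element of $\mathbb F\cap(0,1/4)$ as $(1-y)/4$, so that $y\in\mathbb F\cap(0,1)$. Apply Lemma 3 to $x=y/2$, with $\tau<\min(y,1-y)$, and then apply Theorem 1. $\square$

## 5. Periods and entropies

**THEOREM 3.** *The field $\mathbb F$ contains every real period. It also contains the entropy rate of every positive rational HMM, and the top Lyapunov exponent of every i.i.d. product of finitely many positive rational matrices chosen with rational probabilities.*

PROOF. *Rational integrands.* We first show that $\int_{[0,1]^d}R\in\mathbb F$ whenever $R\in\mathbb Q(x_1,\ldots,x_d)$ has a denominator with no zero on the cube.

Let $n\ge1$ bound the degrees of the numerator and denominator, and let $\mu(x)$ be the vector of monomials of degrees $1,\ldots,n$. Both polynomials are affine functions of $\mu(x)$. Fix a rational simplex $\Theta$ containing $\mu([0,1]^d)$ in its interior. Cut the cube into small cubes and rescale each to $[0,1]^d$. This makes the nonconstant coefficients of the denominator small relative to its constant term. So we may assume that the denominator, as an affine function, is positive on $\Theta$.

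For an integer $B$ and a digit $\sigma\in\{0,\ldots,B-1\}^d$, there is a rational affine map sending $\mu(x)$ to $\mu((x+\sigma)/B)$. On $\Theta$ it equals $\mu(\sigma/B)+O(1/B)$, uniformly in $\sigma$. For large $B$, therefore, all these maps send $\Theta$ into its interior. In barycentric coordinates they are positive stochastic matrices $P(\sigma)$.

Let $u$ be the coordinate vector of $\mu(0)$, and let $p(w)=B^{-d|w|}$. The sums in Lemma 2 are now Riemann sums for $\int R$, which proves the claim. In particular $\pi=\int_0^14(1+x^2)^{-1}dx\in\mathbb F$.

*Entropies and exponents.* Put $\ell_y(\xi)=\xi M(y)e$. The entropy rate is the limit in Lemma 2 with the integrand $-\sum_y\ell_y\log\ell_y$. For i.i.d. matrices $M(y)$ with probabilities $p_y$, the Lyapunov exponent is the corresponding limit with the integrand $\sum_yp_y\log\ell_y$. In both cases use
$$\log\ell=\int_0^1\frac{\ell-1}{1-t+t\ell}\,dt.$$
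Generate $t$ from independent digits as above, with $d=n=1$ and $\Theta=[-\eta,1+\eta]$. Take $\eta$ so small that $1-t+t\ell_y(\xi)>0$ for all $t\in\Theta$ and all $\xi$. Then tensor the two families of matrices. The denominator is affine in each of $\xi$ and $t$, so it is a linear form with positive coefficients in the tensor coordinates. Lemma 2 applies.

*Periods.* We use Ayoub's presentation of the ring of periods ([1], Proposition 11). It implies that every period has the form
$$(2\pi\mathrm i)^{-k}\int_{[0,1]^d}f,$$
where $f$ is holomorphic near the closed unit polydisc and algebraic over $\mathbb Q(z_1,\ldots,z_d)$. It suffices to show that this integral lies in the field $\mathbb F+\mathrm i\mathbb F$.

Let $\Psi(z,y)\in\mathbb Q[z,y]$ be the minimal polynomial of $f$. Let $\Omega(z)\not\equiv0$ be the product of its leading coefficient and its discriminant in $y$. Around any point $x_0$ of the cube there are arbitrarily small tori on which $\Omega$ has no zero. Indeed, take radii $t^{\omega_1},\ldots,t^{\omega_d}$, with the $\omega_j$ positive and linearly independent over $\mathbb Q$. As $t\to0$, one monomial in the expansion of $\Omega$ at $x_0$ dominates all the others.

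Perturb each torus to have rational center and radii. By compactness, the cube can be cut into rational boxes, each lying in the open polydisc of one such torus $\mathbb T$.

On $\mathbb T$ the root $f(z)$ of $\Psi(z,\cdot)$ is simple. Cut $\mathbb T$ into finitely many products $\mathbb T_\nu$ of arcs with endpoints in $\mathbb Q(\mathrm i)$. If they are small enough, there is a circle $C_\nu$ with rational data separating $f(z)$ from the other roots, for all $z\in\mathbb T_\nu$. For $x$ in the box, Cauchy's formula gives
$$f(x)=(2\pi\mathrm i)^{-d-1}\sum_\nu\int_{\mathbb T_\nu}\oint_{C_\nu}\frac{y\,\partial_y\Psi(z,y)}{\Psi(z,y)\prod_j(z_j-x_j)}\,dy\,dz.$$
Integrate over the box, and parametrize all arcs by rational functions over $\mathbb Q(\mathrm i)$. We obtain integrals over rational boxes of rational functions with nonvanishing denominators. Their real and imaginary parts lie in $\mathbb F$ by the first step. $\square$

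## 6. Kaijser models

**THEOREM 4.** *There is a real closed field $\mathbb K$, with $\mathbb F\subseteq\mathbb K\subset\mathbb R$, that is closed under $\exp$, $\sin$, $\cos$, $\arctan$ and logarithms of positive elements, such that every element of $\mathbb K\cap(0,1/4)$ is a filtering error of a rational Kaijser model.*

A *scheme* is a pair $G,D$ such that $G$ and $D-1$ are nonnegative series, together with a sign $\varepsilon=\pm1$ and an integer degree for each letter. Signs extend to words multiplicatively, and degrees additively. The *value* and *mass* of the scheme are
$$F(t)=\sum_w\varepsilon(w)\frac{G(w)}{D(w)}\,t^{\deg w},\qquad \mathfrak m(t)=\sum_wG(w)D(w)^2\,t^{\deg w}.$$
Note that $|F(t)|\le\mathfrak m(|t|)$. Let $\mathbb K$ be the set of values of schemes of finite mass in which all degrees are zero.

It is enough to specify a scheme on a regular language, since we can put $G=0$ and $D=1$ elsewhere. Denominators may be multiplied over any number of marked consecutive pieces of a word. The product minus 1 is again a nonnegative series, by (S1) and the identity
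$$\prod_iD(w_i)-1=\sum_i(D(w_i)-1)\prod_{j>i}D(w_j).$$
This gives the following constructions.

(a) For rational $c$, the monomial $ct^j$ has a scheme of mass $|c|t^j$.

(b) Values can be added or multiplied, and the masses are then added or multiplied. Use disjoint alphabets with initial markers for the sum, and the words $w\#w'$ for the product.

(c) For rational $\rho>0$, we can replace $t$ by $\rho t$ in both value and mass, by multiplying $G$ by $\rho^{\deg w}$.

(d) Let $c_n\in\{0,\pm1\}$ be eventually periodic. Then $\sum_{n\ge0}c_nF^n$ has a scheme of mass $\sum|c_n|\mathfrak m^n$, and $\sum_{n\ge1}c_nF^n/n$ has one of mass $\sum|c_n|n^2\mathfrak m^n$. Use the words $w_1\#\cdots w_n\#$ with $c_n\neq0$, followed by a letter of sign $c_n$. In the second case multiply the denominator by $n$.

(e) Each $x\in\mathbb K$ has schemes of mass arbitrarily close to $|x|$. Replace the terms with $|w|\le n$ by their rational sum, and let $n$ grow.

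It follows, as in Lemma 1, that $\mathbb K$ is a field. The schemes $(G\pm N,D)$ in the proof of Lemma 3 show that $\mathbb F\subseteq\mathbb K$.

The next lemma is the test for zero. Put $q=10^5$.

**LEMMA 4.** *There are a scheme $(g,d)$, whose words $v$ we call test words, a positive rational multiplicative function $k(v)$, and a constant $C\ge1$, such that for every integer $n$,*
$$\sum_v\frac{\varepsilon(v)g(v)}{d(v)\,(1+k(v)q^n)}=1_{\{n=0\}},\qquad \sum_vg(v)d(v)^2(1+k(v)q^n)^2\le C(1+q^{2n}).$$

PROOF. By partial fractions, there are rationals $c_i$ with
$$\kappa(z)=\frac{5040z^3}{(z+1)(z+2)\cdots(z+6)}=\sum_{i=1}^6\frac{c_i}{1+z/i}.$$
We have $\kappa(1)=1$, and for $n\ge1$,
$$\kappa(q^n)=\frac{5040\,q^{-3n}}{\prod_i(1+iq^{-n})},\qquad \kappa(q^{-n})=\frac{7\,q^{-3n}}{\prod_i(1+q^{-n}/i)}.$$
On the words $a^n$ and $b^n$, with initial markers, these formulae give a scheme for
$$F(t)=-\sum_{n\ne0}\kappa(q^n)t^{-n}.$$
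Its denominators are less than 2. So for $1\le t\le q^2$ its mass is at most $4\cdot5047\sum_{n\ge1}q^{-n}<1/2$.

By (d), $W=\sum_{n\ge0}F^n$ has a scheme of mass at most 2 on $[1,q^2]$. Write $W(t)=\sum_jW_jt^j$. On the unit circle $W(t)\sum_n\kappa(q^n)t^{-n}=1$. Comparing coefficients gives
$$1_{\{n=0\}}=\sum_jW_j\,\kappa(q^{n+j})=\sum_j\sum_{i=1}^6\frac{W_jc_i}{1+q^{n+j}/i}.$$
A test word is a word of the scheme for $W$, followed by a letter $i$ of degree zero that carries the factor $c_i$. Put $k(v)=q^{\deg v}/i$. The last display is the first assertion. The second follows from $(1+k(v)q^n)^2\le2+2q^{2n}q^{2\deg v}$ and the bounds on the mass at $t=1$ and $t=q^2$. $\square$

Append a test word to each word $w$ of a scheme, taking $n=\deg w$. This gives one more construction.

(f) If $\mathfrak m(1)$ and $\mathfrak m(q^2)$ are finite, the constant term of $F(t)$ belongs to $\mathbb K$.

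**LEMMA 5.** *For every $K>0$ there is $\rho>0$ with the following property. Let $\Phi$ be the value of a scheme supported on words of degree at least 2, with $\mathfrak m(t)\le Kt^2$ for $0<t\le1/2$. Let $x\in\mathbb K$ with $|x|<\rho/4$. Then $y=x+\Phi(y)$ has exactly one solution with $|y|<\rho$, and it belongs to $\mathbb K$.*

PROOF. Take a rational $\rho>0$ with $\rho q^2\le\min(1/2,1/(4K))$. By (a)–(c) and (e),
$$F(t)=\frac{x+\Phi(\rho t)}{\rho t}$$
has a scheme of mass at most $1/2$ on $[1,q^2]$. By (d) and (f), the constant term of $\rho t\sum_{n\ge1}F(t)^n/n$ belongs to $\mathbb K$.

Put $y=\rho t$. On $|y|=\rho$ we have $|F|\le1/2$. By Rouché's theorem,
$$y-x-\Phi(y)=(y-y_0)\psi(y),$$
where $|y_0|<\rho$ and $\psi$ is holomorphic and without zeros on the closed disc. On the circle, for a suitable branch of $\log\psi$,
$$\sum_{n\ge1}\frac{F^n}n=-\log(1-F)=\sum_{n\ge1}\frac{y_0^n}{ny^n}-\log\psi(y).$$
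So the constant term in question is $y_0$. $\square$

PROOF OF THEOREM 4. Let the real number $y_*$ be algebraic over $\mathbb K$, with minimal polynomial $\Psi$. For rational $r$ near $y_*$, the number $y_*-r$ solves $y=x+\Phi(y)$ with
$$x=-\frac{\Psi(r)}{\Psi'(r)},\qquad \Phi(y)=-\sum_{j\ge2}\frac{\Psi^{(j)}(r)}{j!\,\Psi'(r)}\,y^j.$$
As $r\to y_*$ the coefficients of $\Phi$ stay bounded. By (e), a single $K$ therefore serves in Lemma 5. Since $x$ and $y_*-r$ tend to zero, $y_*\in\mathbb K$. Thus $\mathbb K$ is algebraically closed in $\mathbb R$, and so it is real closed.

By (d) and (e), $-\log(1-s)$ and $\arctan s$ lie in $\mathbb K$ whenever $s\in\mathbb K$ and $|s|<1$. Applying Lemma 5 to these two power series shows that $1-\exp(-x)$ and $\tan x$ lie in $\mathbb K$ for all small $x\in\mathbb K$. The doubling and halving formulae need only arithmetic and square roots, so they give all the stated closure properties.

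Finally, let $y\in\mathbb K\cap(0,1)$. Take a scheme of finite mass for $y/2$, restrict $G$ to words of length greater than $n$, and put $N=\varepsilon G$. Then $G+N$ is a nonnegative series, since it is $2G$ restricted to a regular language. Hence the four functions $A^\pm_k$ in (3) are summable nonnegative series.

Form the direct sum of their representations, trimmed as in (S2), and add one isolated state to ensure $U\ne0$. This is a table with $Z=\{1,2\}$. By (3) and (S2), $y-J$ is rational and
$$\tau\le6\sum_{|w|>n}(|w|+1)G(w)D(w)^2\longrightarrow0.$$
Theorem 1 now realizes $(1-y)/4$. $\square$

The same test can be used many times within one word, and so can verify a computation.

**THEOREM 5.** *There is an integer $s$ for which no algorithm decides whether $\mathcal E(S)=1/8$ or $\mathcal E(S)<1/8$, given $S$ and a rational Kaijser model with at most $s$ states and $s$ outputs, even with the promise that one of the two holds.*

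PROOF. Fix a two-counter machine for which halting from the counter values $(\nu,0)$ is undecidable [17]. Write a configuration as an instruction letter followed by $a^ib^j$. The instruction letter records the outcome of any zero test, so it determines the counter increments and the next instruction. All letters also record the parity of the time.

Call a sequence of configurations a *candidate* if it begins with the initial instruction and $j=0$, follows the program with correctly recorded zero tests, and ends at the halting instruction. The candidates form a regular language. A candidate $w$ is the halting run from $(\nu,0)$ exactly when all the integers
$$i_0-\nu,\qquad i_{t+1}-i_t-\iota_t,\qquad j_{t+1}-j_t-\iota'_t\tag{4}$$
vanish, where $\iota_t,\iota'_t\in\{0,\pm1\}$ are the prescribed increments.

For each integer $n$ in (4), insert a marked test word $v$ after the last configuration on which $n$ depends. Give the enlarged word the sign $\prod\varepsilon(v)$, and put
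$$G=\theta^{|w|}\prod g(v),\qquad D=\prod d(v)(1+k(v)q^n),$$
where $\theta>0$ is rational.

This is a scheme. Indeed, sort the tests into five families: the initial test, and one family for each counter and each parity of $t$. Within a family the tests involve disjoint stretches of the word. On each stretch $k(v)q^n$ is a multiplicative function of the letters, apart from the constant $q^{-\nu}$ in the initial test. So each family contributes an admissible denominator, and we take the pointwise product of the five. Since $\nu$ enters only through $q^{-\nu}$, the size of the representation does not depend on $\nu$.

There are at most $2|w|$ tests, and the positive parts of the integers (4) sum to at most $2|w|$. By Lemma 4 the mass is at most
$$\sum_w\theta^{|w|}(2C)^{2|w|}q^{4|w|},$$
which is finite for small $\theta$. By the same lemma, the value $x_\nu$ is $\theta^{|w|}$ if there is a halting run $w$, and is 0 otherwise.

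Form the table of this scheme as in the preceding proof, without truncation. The denominator $D$ is largest when $\nu=0$. By (S2) and dominated convergence, we can therefore fix $\theta$ so that $\tau<1/4$ for every $\nu$.

Put $y=1/2+2x_\nu$. Since $0\le2x_\nu\le J\le\tau$, we have $\tau<y<1-\tau$. Also $y-J=1/2-2\sum G$ is a computable rational. Theorem 1 computes from $\nu$ a model of bounded size with
$$\mathcal E(S)=\frac18-\frac{x_\nu}2.$$
This is less than $1/8$ exactly when the machine halts. $\square$

## 7. Two examples and two questions

Transcendental errors occur already with two states. Take
$$M(0)=\begin{pmatrix}1/3&1/3\\0&1/3\end{pmatrix},\qquad M(1)=\begin{pmatrix}1/3&0\\2/3&0\end{pmatrix}.$$
After a 1 followed by $n$ zeros the filter is $(1,n)/(n+1)$, and $\lambda$ gives this point the mass $\frac49(n+1)3^{-n}$. So
$$\mathcal E(\{1\})=\frac49\sum_{n\ge0}\frac{n}{n+1}\,3^{-n}=\frac23-\frac43\log\frac32.$$

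Euler's constant $\gamma$ is not known to be a period, or to have a closed form in the sense of [7], but it belongs to $\mathbb K$. Pairing the terms of Vacca's series [21] gives
$$\gamma=\sum_{n\ge1}\frac{\lfloor\log_2n\rfloor+1}{2n(2n+1)}.$$
Write $n$ in binary as $1w$, and put $x(w)=\sum_jw_j2^{-j}$. The sum is the value of the scheme
$$G=(|w|+1)4^{-|w|-1},\qquad D=(1+x)(1+x+2^{-|w|-1}),$$
which has finite mass. Hence $\gamma/4$ is a filtering error of a rational Kaijser model.

Two questions remain. First, are the errors in $(0,1/4)$ of *all* rational Kaijser models the elements of a field that lie in that interval? Second, which elements of $\mathbb F$ are entropy rates of positive rational models? The entropy rate of a positive model depends analytically on its parameters [10], but we know of no substitute for identity (3) in which logarithms replace quotients.
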